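\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Hereditarily supercompact products]{Hereditarily supercompact products and the cardinal $\non(\M)$}
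\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hereditarily supercompact space, binary $k$-network, meager ideal}

\begin{document}

\begin{abstract}
A compact Hausdorff space is {\em hereditarily supercompact} when all its closed subspaces are supercompact. Banakh, Koszto\l owicz and Turek showed that $[0,1]\times\alpha D$ lacks this property if $\alpha D$ is the one-point compactification of a discrete space of cardinality $|D|\ge\non(\M)$. We prove the converse and settle the question for all metrizable factors: for a compact metrizable space $K$, the product $K\times\alpha D$ is hereditarily supercompact if and only if $K$ is zero-dimensional or $|D|<\non(\M)$. In particular, ZFC does not decide whether $[0,1]\times\alpha D$ is hereditarily supercompact for $|D|=\w_1$. We also find in ZFC a first countable non-supercompact closed subspace of $[0,1]^2\times\alpha D$ of the least possible weight, which is $\non(\M)$.
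\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the hereditary supercompactness of products $K\times\alpha D$, where $K$ is a compact metrizable space and $\alpha D=D\cup\{\infty\}$ is the one-point compactification of a discrete space $D$. A space is {\em supercompact} if, for some subbase of its topology, every subbasic cover has a subcover with at most two members. It is {\em hereditarily supercompact} if the same is true of all its closed subspaces.

Strok and Szyma\'nski \cite{SS} proved the supercompactness of metrizable compacta. Other proofs are due to Mills \cite{Mills}, van Douwen \cite{vD} and D\c ebski \cite{Deb}, and the results of \cite{BNTT} and \cite{Rudin} extend the theorem to monotonically normal compacta. Hereditarily supercompact spaces were studied by Banakh, Koszto\l owicz and Turek \cite{BKT}. They showed that $K\times\alpha D$ is hereditarily supercompact if $K$ is zero-dimensional. Their main theorem \cite[5.1]{BKT} says that for $\II=[0,1]$ and $|D|\ge\non(\M)$ the product $\II\times\alpha D$ has a non-supercompact closed subspace of weight $\non(\M)$. Here $\non(\M)$ is the least size of a non-meager set of reals. These results leave undecided the range $\w_1\le|D|<\non(\M)$, as well as factors of positive dimension that contain no arc. We know of no later work on either case.

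In Theorem~\ref{main} we prove that $K\times\alpha D$ is hereditarily supercompact if and only if $K$ is zero-dimensional or $|D|<\non(\M)$. Thus the bound of \cite{BKT} is exact, and it is the same for all metrizable compacta of positive dimension, from the pseudo-arc to the Hilbert cube. Under $\cof(\M)=\w_1$ the example in \cite[5.2]{BKT} is first countable and hereditarily paracompact. In Theorem~\ref{first} we obtain a first countable example in ZFC, and in Corollary~\ref{noZFC} we show that the full conclusion of \cite[5.2]{BKT} is not provable in ZFC.

Most of the work goes into the case $|D|<\non(\M)$. In Section~\ref{s:trans} we use Bartoszy\'nski's characterization of $\non(\M)$ to put fewer than $\non(\M)$ closed subsets of $K$ into a $\sigma$-compact family of sets in general position with respect to a base of $K$. In Section~\ref{s:covers} we build binary covers that serve all members of a compact family of such sets at once. Enlarging a finite binary family by finer and finer covers is the scheme familiar from proofs of the Strok--Szyma\'nski theorem, see \cite{Mills}, \cite{Deb}, \cite{BKT2}, and our general position condition is in the spirit of the special bases of \cite{vD}. The new point is the uniformity over a compact subset of the hyperspace. The negative results adapt the three-set argument of \cite[3.6]{BKT} from the interval to arbitrary continua. Statements of \cite{BKT} are numbered as in the arXiv version.

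\section{Some auxiliary results}

All spaces are Hausdorff, and $K$ always denotes a compact space with a metric $d$. We write $\cl A$, $\Int A$, $\partial A$ for the closure, interior and boundary of $A$. The {\em hyperspace} $\exp(K)$ is the compact space of non-empty closed subsets of $K$ with the Hausdorff metric $d_H$. A family has {\em mesh} $<\e$ if all its members have diameter $<\e$. The {\em sections} of a set $F\subseteq K\times\alpha D$ are the sets $F_i=\{x\in K:(x,i)\in F\}$, $i\in\alpha D$.

A family $\K$ of subsets of a compact space is
\begin{itemize}
\item {\em linked} if any two of its members (possibly equal) meet;
\item {\em binary} if every non-empty finite linked subfamily has a common point;
\item a {\em $k$-network} if, whenever a compact set $A$ lies in an open set $U$, some finite union of members of $\K$ lies between $A$ and $U$.
\end{itemize}
For the last property it suffices that every neighborhood of a point contains a smaller neighborhood which is a finite union of members of $\K$. We use the following two facts, see \cite[2.2 and 3.5]{BKT}.

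\begin{theorem}\label{knet}
A compact space is supercompact exactly when it has a binary $k$-network consisting of closed sets.
\end{theorem}

\begin{theorem}[Banakh, Koszto\l owicz, Turek]\label{zero}
If $K$ is zero-dimensional, then $K\times\alpha D$ is hereditarily supercompact for every discrete $D$.
\end{theorem}

The next two lemmas let us assume that the section at infinity is the whole of $K$.

\begin{lemma}\label{sections}
If $F\subseteq K\times\alpha D$ is closed, then $F_i\subseteq F_\infty$ for all but countably many $i\in D$.
\end{lemma}

\begin{proof}
Write $K\setminus F_\infty$ as the union of compact sets $A_n$, $n\in\w$. The projection of $F\cap(A_n\times\alpha D)$ to $\alpha D$ is a compact subset of $D$, hence finite.
\end{proof}

\begin{lemma}\label{reduce}
For every closed $X\subseteq K\times\alpha D$ there are a metrizable compactum $L$, a set $D'\subseteq D$ and a copy $X'\subseteq L\times\alpha D'$ of $X$ such that $X'_\infty=L$ and $X'_i=X_i\times\{\infty\}$ for $i\in D'$.
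\end{lemma}

\begin{proof}
Let $D'=\{i\in D:X_i\subseteq X_\infty\}$ and $E=D\setminus D'$. Since $E$ is countable, $L=X\cap(K\times\alpha E)$ is metrizable. Let $p\colon\alpha D\to\alpha E$ and $q\colon\alpha D\to\alpha D'$ be the retractions sending all other points to $\infty$. The map $(x,i)\mapsto\big((x,p(i)),q(i)\big)$ is a continuous injection of $X$ into $L\times\alpha D'$, and its image is as required.
\end{proof}

Our set-theoretic tool is the following theorem from \cite{Bar}, see also \cite[\S2.4]{BJ}.

\begin{theorem}[Bartoszy\'nski]\label{bart}
If $\Phi\subseteq\w^\w$ and $|\Phi|<\non(\M)$, then there is $g\in\w^\w$ which agrees with each $f\in\Phi$ at only finitely many places.
\end{theorem}

We need it in a well-known equivalent form.

\begin{lemma}\label{slalom}
Let $T$ be a countably infinite set and $h\colon T\to\w\setminus\{0\}$. Let $\mathcal S$ be a family of fewer than $\non(\M)$ functions $S$, each assigning to every $s\in T$ a set $S(s)\subseteq\w$ with $|S(s)|\le h(s)$. Then there is $e\colon T\to\w$ such that for each $S\in\mathcal S$ the set $\{s\in T:e(s)\in S(s)\}$ is finite.
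\end{lemma}

\begin{proof}
At the coordinate $s$ identify $\w$ with $\w^{h(s)}$. Enlarging $S(s)$ if necessary, write $S(s)=\{u_{s,l}:l<h(s)\}$ and put $f_S(s,l)=u_{s,l}(l)$. Theorem~\ref{bart} gives a function $g$ on $\{(s,l):s\in T,\ l<h(s)\}$ which agrees with each $f_S$ only finitely often. Put $e(s)=(g(s,l))_{l<h(s)}$. If $e(s)=u_{s,l}$, then $g(s,l)=f_S(s,l)$.
\end{proof}

\section{Constructing families of transversal sets}\label{s:trans}

For a finite family $\F$ of closed subsets of $K$ and a subfamily $\A\subseteq\F$ consider the open set
$$W(\A)=W_\F(\A)=\bigcap_{F\in\A}\Int F\setminus\bigcup(\F\setminus\A),$$
where the empty intersection is $K$. We call $\A$ {\em admissible} for a set $S\subseteq K$ if every $F\in\A$ meets $S$ and no $F\in\F\setminus\A$ contains $S$ in its interior. Admissibility for a point $x$ means admissibility for $\{x\}$. A subfamily admissible for $S$ is admissible for all larger sets.

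Let $\R$ be a family of closed subsets of $K$. A closed set $X\subseteq K$ is {\em $\R$-transversal} if $x\in\cl(X\cap W_\F(\A))$ whenever $x\in X$, the family $\F\subseteq\R$ is finite, and $\A\subseteq\F$ is admissible for $x$.

\begin{lemma}\label{basic}
Let $X$ be $\R$-transversal and $x\in X$.
\begin{enumerate}
\item If $x\in\partial R$ for some $R\in\R$, then $x\in\cl(X\setminus R)$. In particular, $x$ is not isolated in $X$.
\item Let $\F\subseteq\R$ be finite and $\A\subseteq\F$ be admissible for $x$. If $x$ is isolated in $X$, then $x\in W(\A)$. Otherwise each neighborhood of $x$ contains infinitely many points of $X\cap W(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $\F=\{R\}$ and $\A=\emptyset$. Item (2) holds because $x$ is in the closure of the relatively open subset $X\cap W(\A)$ of $X$.
\end{proof}

Let $P$ be the perfect kernel of $K$, that is, its largest closed subspace without isolated points. The set $K\setminus P$ is countable. We call $\R$ a {\em grid} if
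\begin{itemize}
\item[(G1)] whenever a closed set $A$ lies in an open set $U$, there is $R\in\R$ with $A\subseteq\Int R\subseteq R\subseteq U$;
\item[(G2)] $\bigcup_{R\in\R}\partial R$ is a dense subset of $P$;
\item[(G3)] $P$ is $\R$-transversal.
\end{itemize}
By (G1), a grid contains all clopen sets.

\begin{theorem}\label{grid}
For every family $\Y\subseteq\exp(K)$ with $|\Y|<\non(\M)$ there are a grid $\R$ and a $\sigma$-compact set $\X\subseteq\exp(K)$ which contains $\Y$ and consists of $\R$-transversal sets.
\end{theorem}

\begin{proof}
As $\non(\M)$ is uncountable, we may assume that $\Y$ contains $K$, the set $P$ (if non-empty), and all singletons $\{x\}$ with $x\in K\setminus P$. Fix continuous functions $g_k\colon K\to\II$, $k\in\w$, such that
\begin{itemize}
\item[(a)] if a closed set $A$ lies in an open set $U$, then some $g_k$ equals $1$ on $A$ and $0$ off $U$;
\item[(b)] each open set meeting $P$ is mapped onto $\II$ by some $g_k$.
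\end{itemize}
Both are arranged with the help of a countable base. For (b), note that an open set meeting $P$ contains a Cantor set, and apply the Tietze theorem. The grid will consist of the sets $R_k=\{x:g_k(x)\ge t_k\}$ for suitable $t_k\in(0,1)$.

Let $(\Sigma_n,\Theta_n)_{n\in\w}$ list all pairs of disjoint finite subsets of $\w$, each pair infinitely often. A {\em box} is a sequence $Q=([a_k,b_k])_{k\in\w}$ of non-degenerate subintervals of $\II$. For a box $Q$ and $n\in\w$ put
\begin{align*}
O_n(Q)&=\{x\in K: g_k(x)>a_k\text{ for }k\in\Sigma_n,\ \ g_k(x)<b_k\text{ for }k\in\Theta_n\},\\
I_n(Q)&=\{x\in K: g_k(x)\ge b_k\text{ for }k\in\Sigma_n,\ \ g_k(x)\le a_k\text{ for }k\in\Theta_n\}.
\end{align*}
Let $\mathcal T_n(Q)$ be the set of all $X\in\exp(K)$ such that for each $x\in X\cap O_n(Q)$ there is $y\in X\cap I_n(Q)$ with $d(x,y)\le2^{-n}$.

The set $\mathcal T_n(Q)$ is closed. Indeed, let $X^j\to X$ with $X^j\in\mathcal T_n(Q)$, and let $x\in X\cap O_n(Q)$. Choose $x_j\in X^j$ converging to $x$. As $O_n(Q)$ is open, for large $j$ there are $y_j\in X^j\cap I_n(Q)$ with $d(x_j,y_j)\le2^{-n}$. As $I_n(Q)$ is closed, any cluster point of $(y_j)$ serves for $x$.

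Define boxes $Q_s$, $s\in\w^{<\w}$, by recursion, starting from any box $Q_\emptyset$. For $s\in\w^n$ choose the boxes $Q_{s^\frown m}$, $m\in\w$, so that each of their intervals lies in the interior of the corresponding interval of $Q_s$. We also require that for $m<m'$ the $k$-th interval of $Q_{s^\frown m'}$ lies strictly to the left of that of $Q_{s^\frown m}$ if $k\in\Sigma_n$, and strictly to the right if $k\in\Theta_n$. Then
$$O_n(Q_{s^\frown m})\subseteq I_n(Q_{s^\frown m'})\quad\text{for }m<m'.$$

For $X\in\Y$ and $s\in\w^n$ let $S_X(s)=\{m\in\w:X\notin\mathcal T_n(Q_{s^\frown m})\}$. For each $m\in S_X(s)$ choose $x_m\in X\cap O_n(Q_{s^\frown m})$ whose distance to every point of $X\cap I_n(Q_{s^\frown m})$ exceeds $2^{-n}$. The displayed inclusion gives $d(x_m,x_{m'})>2^{-n}$ for distinct $m,m'\in S_X(s)$. Since $K$ is totally bounded, $|S_X(s)|$ has a finite bound depending only on $n$. By Lemma~\ref{slalom} there is $e\colon\w^{<\w}\to\w$ such that for each $X\in\Y$ we have $e(s)\notin S_X(s)$ for all but finitely many $s$.

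Put $s_0=\emptyset$ and $s_{n+1}=s_n{}^\frown e(s_n)$. The $\sigma$-compact set
$$\X=\bigcup_{m\in\w}\bigcap_{n\ge m}\mathcal T_n(Q_{s_{n+1}})$$
contains $\Y$. Choose $t_k$ in the intersection of the $k$-th intervals of the boxes $Q_{s_n}$, $n\in\w$. It is an interior point of each of them. Let $\R=\{R_k:k\in\w\}$.

Suppose that $x\in X\in\X$, the finite sets $\Sigma,\Theta\subseteq\w$ are disjoint, $g_k(x)\ge t_k$ for $k\in\Sigma$, and $g_k(x)\le t_k$ for $k\in\Theta$. For infinitely many $n$ we have $(\Sigma_n,\Theta_n)=(\Sigma,\Theta)$ and $X\in\mathcal T_n(Q_{s_{n+1}})$, and for these $n$ the point $x$ lies in $O_n(Q_{s_{n+1}})$. Therefore
\begin{equation}\label{strict}
x\in\cl\{y\in X:g_k(y)>t_k\text{ for }k\in\Sigma,\ \ g_k(y)<t_k\text{ for }k\in\Theta\}.
\end{equation}
Since $\{y:g_k(y)>t_k\}\subseteq\Int R_k$, this shows that $X$ is $\R$-transversal. In particular (G3) holds, while (G1) follows from (a).

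For $x\notin P$ the set $\{x\}$ is $\R$-transversal, so $x$ lies on no boundary $\partial R_k$ by Lemma~\ref{basic}(1). If an open set $U$ meets $P$, then by (b) there are $k$ and $v\in U$ with $g_k(v)=t_k$. Applying \eqref{strict} to $X=K$, $\Sigma=\emptyset$, $\Theta=\{k\}$, we get $v\in\partial R_k$. This proves (G2).
\end{proof}

\section{Constructing binary covers}\label{s:covers}

Throughout this section we fix a grid $\R$ in $K$ and a finite family $\F\subseteq\R$. ``Transversal'' means ``$\R$-transversal''. Our aim is Proposition~\ref{step}. We shall repeatedly give a linked family a common point by adding a new point to all its members, taking care that no unwanted intersections appear.

Two simple observations will be used. First, let $(C_a)$ be a finite indexed family of closed sets and let $O_a\supseteq C_a$ be open. By (G1) there are $R_a\in\R$ with $C_a\subseteq\Int R_a\subseteq R_a\subseteq O_a$ such that $R_a\cap R_b=\emptyset$ whenever $C_a\cap C_b=\emptyset$. We call $(R_a)$ a {\em swelling} of $(C_a)$ inside $(O_a)$. Second, for a non-empty linked family $\LL$ of subsets of $K$ put
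$$\A(\LL)=\{F\in\F:F\text{ meets every member of }\LL\}.$$
Then $\A(\LL)$ is admissible for every $L\in\LL$. Indeed, a set $F\in\F\setminus\A(\LL)$ misses some $L'\in\LL$, and $L$ meets $L'$, so $L\not\subseteq F$.

\begin{lemma}\label{local}
Let $X$ be transversal, $V\subseteq K$ be finite and $\e>0$. There is a finite family $\U\subseteq\R$ of mesh $<\e$, all of whose members meet $X$, such that
\begin{enumerate}
\item $X\subseteq\bigcup_{U\in\U}\Int U$;
\item if $\LL\subseteq\U$ is non-empty and linked, and $\A\subseteq\F$ is admissible for every member of $\LL$, then $X\cap W(\A)\cap\bigcap_{U\in\LL}\Int U\ne\emptyset$;
\item each point of $V\cap X$ lies in exactly one member of $\U$, and the points of $V\setminus X$ lie in none.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$ consider the open neighborhood
$$\Delta_x=\bigcap\{\Int F:F\in\F,\ x\in\Int F\}\setminus\bigcup\{F\in\F:x\notin F\}$$
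of $x$. If $\A$ is admissible for $x$, then $W(\A)\subseteq\Delta_x$. If $\A$ is admissible for a subset of $\Delta_x$, then it is admissible for $x$.

Choose an open neighborhood $O_x\subseteq\Delta_x$ of $x$ of diameter $<\e/3$, with $O_x\cap X=\{x\}$ if $x$ is isolated in $X$. Pick distinct points $x_1,\dots,x_n\in X$, including all points of $V\cap X$, such that the sets $O_{x_k}$ cover $X$. The sets $O_{x_k}\setminus\{x_l:l\ne k\}$ still cover $X$. Shrink them to closed sets $C_k\subseteq X$ covering $X$. Then $x_k\in C_l$ if and only if $k=l$. If $x_k$ is isolated in $X$, then $C_k=\{x_k\}$ misses all other $C_l$.

Consider all pairs $(\sigma,\A)$ such that $\emptyset\ne\sigma\subseteq\{1,\dots,n\}$, the family $\{C_k:k\in\sigma\}$ is linked, and $\A$ is admissible for all $x_k$, $k\in\sigma$. If some $x_k$ with $k\in\sigma$ is isolated in $X$, then $\sigma=\{k\}$ and $x_k\in W(\A)$. For each of the remaining pairs fix $k\in\sigma$ and choose a point
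$$w(\sigma,\A)\in\big(X\cap W(\A)\big)\setminus\Big(V\cup\bigcup_{l\ne k}C_l\Big)\subseteq C_k.$$
By Lemma~\ref{basic}(2) these points can be chosen pairwise distinct. Let $C_k'$ be $C_k$ together with all chosen points $w(\sigma,\A)$ for which $k\in\sigma$.

Then $w(\sigma,\A)\in C_l'$ if and only if $l\in\sigma$. Hence $C_k'$ meets $C_l'$ only if $C_k$ meets $C_l$. Moreover $C_k'\subseteq\Delta_{x_k}$, and $C'_k$ has diameter $<\e$, being covered by those $C_l$ which meet $C_k$. Let $\U=\{U_1,\dots,U_n\}$ be a swelling of $(C_k')$ of mesh $<\e$ inside the sets $\Delta_{x_k}\setminus(V\setminus C_k)$.

Conditions (1) and (3) are clear. If $\LL=\{U_k:k\in\sigma\}$ and $\A$ are as in (2), then $(\sigma,\A)$ is one of the pairs considered above. The required point is $w(\sigma,\A)$, or $x_k$ in the isolated case.
\end{proof}

Applied to $P$, this lemma yields a coarse structure that will control all later constructions.

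\begin{lemma}\label{coarse}
For every $\e>0$ there are a clopen set $K_0\supseteq P$, a finite family $\B$ of open subsets of $K_0$ of mesh $<\e$, a finite set $V\subseteq\bigcup_{R\in\R}\partial R$, pairwise disjoint sets $N_v\in\B$ with $v\in N_v$ for $v\in V$, and a number $\delta>0$ such that
\begin{itemize}
\item[(B1)] each set $H\subseteq K$ of diameter $<\delta$ that meets $K_0$ lies in some $B\in\B$ which meets the same members of $\F$ as $H$;
\item[(B2)] a member of $\B\cup\F$ that meets $N_v$ contains $N_v$;
\item[(B3)] each linked subfamily of $\B\cup\F$ containing a member of $\B$ has a common point in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\U$ be given by Lemma~\ref{local} for $P$, the empty finite set and $\e$. Put $K_0=\bigcup\U$. By (G2), the boundaries of members of $\U$ lie in $P\subseteq\bigcup_{U\in\U}\Int U$. So $K_0=\bigcup_{U\in\U}\Int U$ is clopen.

By (G3) and Lemma~\ref{basic}(1), the set $\bigcup_{U\in\U}\partial U$ is closed and nowhere dense in $P$. So for each pair $(\LL,\A)$ as in Lemma~\ref{local}(2) the open set
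$$\Big(W(\A)\cap\bigcap_{U\in\LL}\Int U\Big)\setminus\bigcup_{U\in\U}\partial U$$
meets $P$. Using (G2), choose in it a boundary point of some member of $\R$. Let $V$ be the set of chosen points. No point of $V$ lies on the boundary of a member of $\F\cup\U$. Hence the points $v\in V$ have pairwise disjoint open neighborhoods $N_v\subseteq K_0$ of diameter $<\e$ such that every member of $\F\cup\U$ contains $N_v$ or misses it. Put
$$\B=\Big\{\Int U\setminus\bigcup\E:U\in\U,\ \E\subseteq\F\Big\}\cup\{N_v:v\in V\}.$$
Then (B2) holds. For (B1), let $\delta$ be a Lebesgue number of the cover $\{\Int U:U\in\U\}\cup\{K\setminus K_0\}$, and let $\E$ consist of the members of $\F$ missing $H$.

Let $\LL$ be a family as in (B3). If some $N_v$ belongs to $\LL$, then $v\in\bigcap\LL$ by (B2). Otherwise $\LL\cap\B$ consists of sets $B_m=\Int U_m\setminus\bigcup\E_m$. The sets $U_m$ form a linked family, and $\A=\A(\LL\cap\B)$ is admissible for each $B_m$, hence for each $U_m$. So there is $v\in V\cap W(\A)\cap\bigcap_m\Int U_m$. Since $\E_m\cap\A=\emptyset$ for all $m$ and $\LL\cap\F\subseteq\A$, we have $v\in\bigcap\LL$.
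\end{proof}

\begin{lemma}\label{fine}
In the notation of Lemma~\ref{coarse}, for every transversal set $X\subseteq K_0$ there are a finite family $\G\subseteq\R$ and sets $B(G)\in\B$, $G\in\G$, such that
\begin{enumerate}
\item $G\subseteq B(G)$, and $G$ meets the same members of $\F$ as $B(G)$;
\item if $G,G'\in\G$ and $V\cap G\cap B(G')\ne\emptyset$, then $G\cap G'\ne\emptyset$;
\item $X\subseteq\bigcup_{G\in\G}\Int G$;
\item $X\cap\bigcap_{L\in\LL}\Int L\ne\emptyset$ for each linked $\LL\subseteq\F\cup\G$ with $\LL\cap\G\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decrease $\delta$ so that every set of diameter $<\delta$ containing a point $v\in V$ lies in $N_v$. Let $\HH$ be given by Lemma~\ref{local} for $X$, $V$ and $\delta$. For $v\in V\cap X$ let $H_v$ be the only member of $\HH$ containing $v$. Then $v\in\Int H_v$ and $H_v\subseteq N_v$, so the sets $H_v$ are pairwise disjoint. Put $B(H_v)=N_v$. Call the other members of $\HH$ {\em ordinary}, and for each of them choose $B(H)$ by (B1). In view of (B2), every $H\in\HH$ meets the same members of $\F$ as $B(H)$.

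Let $v\in V\cap X$, and let $\sigma$ be a non-empty linked family of ordinary sets such that $v\in B(H)$ for all $H\in\sigma$. Choose a point $w(v,\sigma)\in(X\cap H_v)\setminus V$ lying in no other member of $\HH$. By Lemma~\ref{basic}(1), $v$ is not isolated in $X$, so these points can be chosen pairwise distinct. For $H\in\HH$ let $H'$ be $H$ together with all points $w(v,\sigma)$ for which $H\in\sigma$. Then $H_v'=H_v$, and $H'\subseteq B(H)$ by (B2). For ordinary sets $H,\tilde H$ we have:
\begin{itemize}
\item[(a)] $H'$ meets $\tilde H'$ only if $H$ meets $\tilde H$;
\item[(b)] $H'$ meets $H_v$ if and only if $v\in B(H)$.
\end{itemize}
Item (a) holds because $w(v,\sigma)\in H'$ exactly when $H\in\sigma$. In (b), the ``if'' part is witnessed by $w(v,\{H\})$, and the ``only if'' part follows from (B2).

Let $(G_H)_{H\in\HH}$ be a swelling of $(H')_{H\in\HH}$ inside the sets $B(H)\setminus(V\setminus H)$. Put $\G=\{G_H:H\in\HH\}$ and $B(G_H)=B(H)$, keeping one index $H$ for each member of $\G$. Conditions (1) and (3) are clear. If $v\in V\cap G_H\cap B(\tilde H)$, then $H=H_v$, and $\tilde H$ is either equal to $H_v$ or ordinary. So (2) follows from (b).

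To prove (4), let $\sigma$ be the family of ordinary sets $H$ with $G_H\in\LL$. If non-empty, it is linked by (a). Suppose first that $G_{H_v}\in\LL$ for some $v$, which is then unique. By (b), $v\in B(H)$ for all $H\in\sigma$. By (B2), every $F\in\LL\cap\F$ contains the open set $N_v$. So the required point is $w(v,\sigma)$, or $v$ if $\sigma=\emptyset$. If there is no such $v$, then $\sigma\ne\emptyset$ and $\LL\cap\F\subseteq\A(\sigma)$. In this case the required point is given by Lemma~\ref{local}(2), applied to $\sigma$ and $\A(\sigma)$.
\end{proof}

Now we merge the families obtained for different sets $X$.

\begin{proposition}\label{step}
Assume that $\F$ is binary. Let $\X\subseteq\exp(K)$ be a compact family of transversal sets and $\e>0$. There is a finite family $\G\subseteq\R$ of mesh $<\e$ such that
\begin{enumerate}
\item $\F\cup\G$ is binary;
\item each $X\in\X$ is covered by a subfamily $\G(X)\subseteq\G$ such that every linked $\LL\subseteq\F\cup\G(X)$ with $\LL\cap\G(X)\ne\emptyset$ has a common point in $X$.
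\end{enumerate}
\end{proposition}

\begin{proof}
Take $K_0$, $\B$, $V$ and $(N_v)_{v\in V}$ from Lemma~\ref{coarse}. The clopen set $K\setminus K_0$ is countable, hence zero-dimensional, and it misses the boundaries of all members of $\F$. Partition it into a finite family $\C\subseteq\R$ of non-empty clopen sets of diameter $<\e$ such that each $F\in\F$ contains or misses each $C\in\C$.

Since $K_0$ is clopen, $\X_0=\{X\cap K_0:X\in\X\}\setminus\{\emptyset\}$ is a compact family of transversal sets. Apply Lemma~\ref{fine} to each of its members. For a fixed finite family $\G$, conditions (3) and (4) of that lemma define an open subset of $\exp(K)$. By compactness there are families $\G^1,\dots,\G^N$, each with its own function $B(\cdot)$ satisfying conditions (1) and (2) of Lemma~\ref{fine}, such that every member of $\X_0$ satisfies (3) and (4) with some $\G^j$.

Let $A$ be the disjoint union of $\F,\G^1,\dots,\G^N$, regarded as an index set. Denote by $C_a$ the closed set corresponding to $a\in A$. For $a\in\G^j$ let $B_a\in\B$ be the set assigned to $C_a$ in $\G^j$, and for $a\in\F$ let $B_a=C_a$. Define a symmetric relation on $A$ by
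$$a\sim b\iff\begin{cases}C_a\cap C_b\ne\emptyset&\text{if $a,b$ belong to the same }\G^j,\\ B_a\cap B_b\ne\emptyset&\text{otherwise.}\end{cases}$$
Thus $C_a\cap C_b\ne\emptyset$ implies $a\sim b$, which implies $B_a\cap B_b\ne\emptyset$. By Lemma~\ref{fine}(1), for $a,b\in\F\sqcup\G^j$ we have $a\sim b$ if and only if $C_a\cap C_b\ne\emptyset$. A {\em clique} is a set $\Lambda\subseteq A$ with $a\sim b$ for all $a,b\in\Lambda$.

Let $\Lambda$ be a maximal clique not contained in $\F$. By (B3) there is a point $v\in V\cap\bigcap_{a\in\Lambda}B_a$. We claim that
$$v\in C_b\ \Longrightarrow\ b\in\Lambda.$$
Indeed, let $v\in C_b$ and $a\in\Lambda$. If $a,b$ lie in the same $\G^j$, then $a\sim b$ by Lemma~\ref{fine}(2). Otherwise $a\sim b$ because $v\in B_a\cap B_b$. The claim follows from the maximality of $\Lambda$.

Choose a point $w_\Lambda\in N_v\setminus\bigcup\{C_b:v\notin C_b\}$. Since the points of $V\subseteq P$ are not isolated in $K$, we can do this so that different cliques receive different points. By the claim, $w_\Lambda\notin C_b$ for $b\notin\Lambda$. By (B2), $w_\Lambda\in B_a$ for $a\in\Lambda$. Put
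$$C_a'=C_a\cup\{w_\Lambda:a\in\Lambda\}\subseteq B_a.$$
Then $w_\Lambda\in C_a'$ if and only if $a\in\Lambda$. Consequently, $C_a'\cap C_b'\ne\emptyset$ implies $a\sim b$.

Let $(R_a)_{a\notin\F}$ be a swelling of $(C'_a)_{a\notin\F}$ inside $(B_a)_{a\notin\F}$, and put $R_a=C_a=C'_a$ for $a\in\F$. For all $a,b\in A$ we have
\begin{equation}\label{graph}
R_a\cap R_b\ne\emptyset\ \Longrightarrow\ a\sim b.
\end{equation}
If one of the indices is in $\F$, this follows from $R_a\subseteq B_a$ and $R_b\subseteq B_b$. Otherwise it follows from the definition of a swelling. We show that the family $\G=\C\cup\{R_a:a\in A\setminus\F\}$, which has mesh $<\e$, is as required.

(1) Let $\LL\subseteq\F\cup\G$ be non-empty and linked. If $\LL$ contains some $C\in\C$, then its other members belong to $\F$ and contain $C$. If $\LL\subseteq\F$, we use that $\F$ is binary. In the remaining case, by \eqref{graph}, $\LL$ is indexed by a clique not contained in $\F$. Extend this clique to a maximal clique $\Lambda$. Then $w_\Lambda\in\bigcap\LL$.

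(2) For $X\in\X$ choose $j$ such that $X\cap K_0$ satisfies conditions (3) and (4) of Lemma~\ref{fine} with $\G^j$. Put
$$\G(X)=\{C\in\C:C\cap X\ne\emptyset\}\cup\{R_a:a\in\G^j\},$$
omitting the second part if $X\cap K_0=\emptyset$. This family covers $X$. Let $\LL$ be as in (2). If $\LL$ contains some $C\in\C\cap\G(X)$, then $\bigcap\LL=C$ meets $X$. Otherwise $\LL$ is indexed by a clique $\Lambda\subseteq\F\sqcup\G^j$ that meets $\G^j$. The family $\{C_a:a\in\Lambda\}$ is then linked, so it has a common point in $X$ by Lemma~\ref{fine}(4). This point lies in $\bigcap\LL$.
\end{proof}

\section{The supercompactness of closed subspaces of $K\times\alpha D$}

We begin with a sufficient condition for supercompactness.

\begin{theorem}\label{positive}
A closed subspace $X\subseteq K\times\alpha D$ with fewer than $\non(\M)$ distinct sections is supercompact.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduce} we may assume that $X_\infty=K\ne\emptyset$. After removing some points from $D$, we may also assume that all sections are non-empty. Theorem~\ref{grid} gives a grid $\R$ and compact families $\X_0\subseteq\X_1\subseteq\cdots$ of $\R$-transversal sets whose union contains all sections of $X$. We may assume that $K\in\X_0$.

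Define finite families $\G_n\subseteq\R$ by recursion: $\G_n$ is given by Proposition~\ref{step} for the binary family $\F_n=\bigcup_{m<n}\G_m$, the compact family $\X_n$ and $\e=2^{-n}$. Each $\G_n$ covers $K$, and $\bigcup_n\G_n$ is binary. For $i\in D$ let $n(i)=\min\{n:X_i\in\X_n\}$. Put $\G_n^i=\G_n$ for $n<n(i)$ and $\G^i_n=\G_n(X_i)$ for $n\ge n(i)$. In both cases $\G_n^i$ covers $X_i$.

Let $\K$ consist of the closed sets
$$[G,n,E]=X\cap\Big(G\times\big(\{\infty\}\cup\{i\in D\setminus E:G\in\G^i_n\}\big)\Big),$$
where $n\in\w$, $G\in\G_n$ and $E\subseteq D$ is finite, and of the closed sets
$$\langle G,n,i\rangle=(G\cap X_i)\times\{i\},$$
where $i\in D$, $n\ge n(i)$ and $G\in\G_n^i$.

Fix $x\in K$ and $n\in\w$, and let $O=K\setminus\bigcup\{G\in\G_n:x\notin G\}$. Let $O'$ be the open $2^{-n}$-ball around $x$. The union of the sets $[G,n,E]$ with $x\in G\in\G_n$ contains $X\cap(O\times(\alpha D\setminus E))$ and lies in $O'\times(\alpha D\setminus E)$. For $n\ge n(i)$, the union of the sets $\langle G,n,i\rangle$ with $x\in G\in\G^i_n$ contains $X\cap(O\times\{i\})$ and lies in $O'\times\{i\}$. Hence $\K$ is a $k$-network.

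Let $\LL\subseteq\K$ be non-empty, finite and linked, and fix a representation of each of its members. The sets $G$ occurring in these representations form a linked family $\LL'$. If all members of $\LL$ are of the first kind, choose $x\in\bigcap\LL'$. Then $(x,\infty)\in\bigcap\LL$.

Otherwise $\LL$ contains a set of the second kind, with some index $i$. Then every member of $\LL$ meets $X_i\times\{i\}$. Hence a member with parameters $G,n$ has $G\in\G_n^i$, and its $i$-th section is $G\cap X_i$. The largest parameter $n$ that occurs satisfies $n\ge n(i)$. So $\LL'$ is a linked subfamily of $\F_n\cup\G_n(X_i)$ containing a member of $\G_n(X_i)$, and there is a point $x\in X_i\cap\bigcap\LL'$. Then $(x,i)\in\bigcap\LL$. Thus $\K$ is binary, and Theorem~\ref{knet} applies.
\end{proof}

We turn to a necessary condition. Let $C$ be a non-degenerate metric continuum and let $\HH_n$, $n\in\w$, be finite closed covers of $C$ of mesh $<2^{-n}$. Let $O\subseteq C$ be open. We say that $Y\in\exp(C)$ is {\em obstructed in $O$} with respect to $(\HH_n)$ if there are $n\in\w$ and $x\in Y\cap O$ with the following property:
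\begin{itemize}
\item[$(*)$] for each $F\in\HH_n$ containing $x$ there are $m\in\w$ and $y\in Y\cap O$ such that, for every $G\in\HH_m$ containing $y$, the set $F\cap G$ is non-empty and disjoint from $Y$.
\end{itemize}

\begin{lemma}\label{obstruct}
The sets obstructed in $O$ form a dense open subset of $\{Y\in\exp(C):Y\cap O\ne\emptyset\}$.
\end{lemma}

\begin{proof}
A point close enough to $x$ lies only in those members of $\HH_n$ that contain $x$, and likewise for $y$ and $\HH_m$. Missing finitely many closed sets $F\cap G$ is an open condition on $Y$. This proves openness.

For density, fix $Y\in\exp(C)$, $z\in Y\cap O$ and $\eta>0$. Take $n$ such that $2^{-n}<\eta$ and the closed $2^{-n}$-ball around $z$ lies in $O$ and differs from $C$. Put $\E_1=\{F\in\HH_n:z\in F\}$. If $\E_l\subseteq\E_1$ is defined and non-empty, then $\bigcup\E_l$ is a non-empty proper closed subset of the connected space $C$. Choose $b_l\in\partial(\bigcup\E_l)$ and put $\E_{l+1}=\{F\in\E_l:b_l\notin F\}$. We reach $\E_{r+1}=\emptyset$ for some $r$. The points $b_1,\dots,b_r$ are distinct and lie in $O$.

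As $C$ has no isolated points, there is a finite set $Y_0\subseteq C\setminus\{b_1,\dots,b_r\}$ with $d_H(Y_0,Y)<\eta$ that contains a point $x\in O\setminus\bigcup(\HH_n\setminus\E_1)$. Take $m$ such that distinct points of $Y_0\cup\{b_1,\dots,b_r\}$ are more than $2^{1-m}$ apart. Choose $y_l\in O\setminus\bigcup\E_l$ so close to $b_l$ that $d(y_l,b_l)<\min\{\eta,2^{-m}\}$ and every member of $\HH_m$ containing $y_l$ contains $b_l$. The set $Y'=Y_0\cup\{y_1,\dots,y_r\}$ satisfies $d_H(Y',Y)<2\eta$.

If $x\in F\in\HH_n$, then $F\in\E_l\setminus\E_{l+1}$ for some $l$, so $b_l\in F$ and $y_l\notin F$. If $y_l\in G\in\HH_m$, then $b_l\in F\cap G$ and $G\cap Y'=\{y_l\}$, so $F\cap G\cap Y'=\emptyset$. Hence $Y'$ is obstructed in $O$.
\end{proof}

For $C=\II$ and a one-point space $Z$, the next theorem is essentially \cite[3.6]{BKT}. The factor $Z$ will give us first countable examples.

\begin{theorem}\label{negative}
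Let $C$ be a non-degenerate metric continuum, $Z$ a non-empty metrizable compactum, and $(Y_i,z_i)\in\exp(C)\times Z$ for $i\in D$. If the closed subspace
$$X=(C\times Z\times\{\infty\})\cup\bigcup_{i\in D}\big(Y_i\times\{z_i\}\times\{i\}\big)$$
of $C\times Z\times\alpha D$ is supercompact, then $\{(Y_i,z_i):i\in D\}$ is meager in $\exp(C)\times Z$.
\end{theorem}

\begin{proof}
Let $\K$ be a binary closed $k$-network in $X$. For each $n$ choose a finite cover $\K_n\subseteq\K$ of $X$ whose members project onto subsets of $C$ of diameter $<2^{-n}$. For $F\in\K$ and $z\in Z$ put $F^z=\{x\in C:(x,z,\infty)\in F\}$. Then $\HH_n^z=\{F^z:F\in\K_n\}$ is a finite closed cover of $C$ of mesh $<2^{-n}$.

Fix a countable base of $C$. Let $\Omega$ be the set of pairs $(Y,z)$ such that $Y$ is obstructed, with respect to $(\HH^z_n)$, in each basic open set that it meets. The relations $x\in Y$, $x\in F^z$, $F^z\cap G^z\ne\emptyset$ and $F^z\cap G^z\cap Y\ne\emptyset$ are closed in the variables $x,Y,z$. So $\Omega$ is obtained from Borel sets by countable unions, countable intersections and existential quantification over $C$. Hence $\Omega$ is analytic and has the Baire property \cite[21.6]{Kech}. By Lemma~\ref{obstruct}, the set $\{Y:(Y,z)\in\Omega\}$ is comeager for every $z$. By the Kuratowski--Ulam theorem \cite[8.41]{Kech}, $\Omega$ is comeager.

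By Lemma~\ref{sections} there is a countable set $D_0\subseteq D$ such that
\begin{equation}\label{down}
(x,z_i,i)\in F\ \Longrightarrow\ x\in F^{z_i}\qquad\text{for all }i\in D\setminus D_0\text{ and }F\in\textstyle\bigcup_n\K_n.
\end{equation}
Countable subsets of $\exp(C)\times Z$ are meager, since this space has no isolated points. So it suffices to show that $(Y_i,z_i)\notin\Omega$ for $i\in D\setminus D_0$. Suppose otherwise, and write $z=z_i$.

The clopen subset $Y_i\times\{z\}\times\{i\}$ of $X$ is a finite union of members of $\K$. One of them, say $T$, has non-empty interior in $X$. Thus $T\supseteq(Y_i\cap O)\times\{z\}\times\{i\}$ for some basic open set $O$ meeting $Y_i$. Take $n$ and $x$ witnessing that $Y_i$ is obstructed in $O$, and choose $F\in\K_n$ containing $(x,z,i)$. By \eqref{down}, $x\in F^z$. Take $m$ and $y$ given by $(*)$ for $F^z$, and choose $G\in\K_m$ containing $(y,z,i)$. Then $y\in G^z$, so $F^z\cap G^z$ is non-empty and misses $Y_i$.

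The family $\{F,G,T\}$ is linked: $F\cap G\ne\emptyset$, $(x,z,i)\in F\cap T$ and $(y,z,i)\in G\cap T$. But \eqref{down} gives
$$F\cap G\cap T\subseteq(F^z\cap G^z\cap Y_i)\times\{z\}\times\{i\}=\emptyset,$$
which is impossible as $\K$ is binary.
\end{proof}

\section{Main Result}

We can now say exactly which products $K\times\alpha D$ are hereditarily supercompact. We use the standard fact that $\non(\M)$ is the least size of a non-meager set in any non-empty Polish space without isolated points.

\begin{theorem}\label{main}
For a compact metrizable space $K$ and a discrete space $D$ the following conditions are equivalent:
\begin{enumerate}
\item $K\times\alpha D$ is hereditarily supercompact;
\item $\dim K\le 0$ or $|D|<\non(\M)$.
\end{enumerate}
If they fail, then the least weight of a non-supercompact closed subspace of $K\times\alpha D$ equals $\non(\M)$.
\end{theorem}

\begin{proof}
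The implication $(2)\Rightarrow(1)$ follows from Theorems~\ref{zero} and~\ref{positive}.

Suppose that (2) fails. Being compact and not zero-dimensional, $K$ contains a non-degenerate continuum $C$. Choose $E\subseteq D$ with $|E|=\non(\M)$ and a non-meager subset $\{Y_i:i\in E\}$ of $\exp(C)$. By Theorem~\ref{negative} with a one-point space $Z$, the closed subspace
$$(C\times\{\infty\})\cup\bigcup_{i\in E}(Y_i\times\{i\})$$
of $K\times\alpha D$ is not supercompact. Its weight is $\non(\M)$.

Finally, in any closed subspace $X\subseteq K\times\alpha D$ the sets $X_i\times\{i\}$, $i\in D$, are open and pairwise disjoint. So if $X$ has weight $<\non(\M)$, then it has fewer than $\non(\M)$ distinct sections and is supercompact by Theorem~\ref{positive}.
\end{proof}

Since $\non(\M)=\mathfrak c$ under Martin's Axiom (see \cite{BJ}), we get:

\begin{corollary}
The cardinal $\non(\M)$ is the least size of a discrete space $D$ for which $\II\times\alpha D$ is not hereditarily supercompact. For $|D|=\w_1$ this product is hereditarily supercompact under \textup{MA}$+\neg$\textup{CH}, and is not under \textup{CH}.
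\end{corollary}

The least weight is attained by a first countable space, with no additional axioms.

\begin{theorem}\label{first}
If $|D|\ge\non(\M)$, then $\II^2\times\alpha D$ has a first countable closed subspace of weight $\non(\M)$ which is not supercompact. This subspace is uniform Eberlein compact and Rosenthal compact.
\end{theorem}

\begin{proof}
Let $\kappa=\non(\M)$ and let $Z\subseteq\II$ be a copy of the Cantor group $2^\w$. There are pairwise disjoint sets $A_\xi\subseteq Z$, $\xi<\kappa$, of cardinality $\kappa$ and non-meager in $Z$. If $\kappa<\mathfrak c$, take cosets of the subgroup generated by a non-meager set of size $\kappa$. If $\kappa=\mathfrak c$, take pairwise disjoint Bernstein sets.

Let $\{Y^\xi:\xi<\kappa\}$ be non-meager in $\exp(\II)$. The set $S=\bigcup_{\xi<\kappa}\{Y^\xi\}\times A_\xi$ is non-meager in $\exp(\II)\times Z$. Indeed, otherwise the Kuratowski--Ulam theorem would make the section of $S$ over some $Y^\xi$ meager, whereas this section contains $A_\xi$.

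Enumerate $S$ injectively as $\{(Y_i,z_i):i\in E\}$, where $E\subseteq D$ and $|E|=\kappa$. The points $z_i$ are pairwise distinct. The corresponding space $X\subseteq\II\times Z\times\alpha E$ from Theorem~\ref{negative} has weight $\kappa$ and is not supercompact. Its sections $Y_i\times\{z_i\}$, $i\in E$, are pairwise disjoint. So every point of $X$ is a $G_\delta$-set, and $X$ is first countable (cf.\ \cite[3.2]{BKT}). The last assertion holds for all closed subspaces of $K\times\alpha E$ with $K$ compact metrizable and $|E|\le\mathfrak c$, by \cite[3.1]{BKT}.
\end{proof}

Problem~5.4 of \cite{BKT} asks for a ZFC example of a non-supercompact space of weight $\w_1$ which is first countable, hereditarily paracompact, uniform Eberlein compact and Rosenthal compact. Under $\cof(\M)=\w_1$ such a space is found in \cite[5.2]{BKT} inside $\II\times\alpha D$. By Theorem~\ref{main}, this approach cannot succeed in ZFC, whichever metrizable factor is used.

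\begin{corollary}\label{noZFC}
A non-supercompact compact space of weight $\w_1$ embeddable into some product $K\times\alpha D$ with $K$ compact metrizable exists if and only if $\non(\M)=\w_1$.
\end{corollary}

For spaces that do not embed into such products our results leave that problem open. A positive answer to the following question would solve it in the negative.

\begin{problem}
Is it consistent that all hereditarily paracompact uniform Eberlein compacta of weight $\w_1$ are supercompact?
\end{problem}

\end{document}
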